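\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the noise-induced transition\\ in the Lorenz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coti Zelati and Hairer proved that the Lorenz system with $\rho<1$, forced by white noise in its third component, has one invariant measure for weak noise and exactly two ergodic ones for strong noise. We give a short, self-contained proof of their theorem. The instability of the vertical axis, which is the main difficulty, is obtained from an integration by parts in a single Gaussian variable.
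\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\sigma,\beta>0$ and $\rho\in\R$. We consider the Lorenz equations \cite{Lorenz} driven by a standard Wiener process $W$ with amplitude $\alpha\ge0$:
\begin{equation}\label{e:Lorenz}
\dot X=\sigma(Y-X)\;,\qquad \dot Y=X(\rho-Z)-Y\;,\qquad \dd Z=(XY-\beta Z)\,\dd t+\alpha\,\dd W\;.
\end{equation}
The noise preserves the axis $H=\{X=Y=0\}$. There $Z$ is an Ornstein--Uhlenbeck process, whose only invariant measure is the centred Gaussian $\nu_0$ of variance $\alpha^2/(2\beta)$. (Invariant measures are always understood to be probability measures.) When $\rho<1$ and $\alpha=0$, all solutions converge to the origin. Coti Zelati and Hairer \cite[Thm~1.1]{CZH} showed that strong noise nevertheless sustains a stationary state away from $H$. The purpose of this article is to give a simple proof of their result, which reads as follows.

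\begin{theorem}\label{theo:main}
Let $\sigma,\beta>0$.
\begin{enumerate}
\item If $\rho<1$, there is $\alpha_\star>0$ such that $\nu_0$ is the only invariant measure of \eqref{e:Lorenz} whenever $0\le\alpha<\alpha_\star$.
\item For every $\rho\in\R$, there is $\alpha^\star\in(0,\infty)$ such that, whenever $\alpha>\alpha^\star$, the ergodic invariant measures of \eqref{e:Lorenz} are $\nu_0$ and exactly one other measure $\nu_\star$. The latter gives no mass to $H$, has a smooth density on $\R^3\setminus H$, and satisfies $\int(X^2+Y^2)^{-\kappa}\,\dd\nu_\star<\infty$ for some $\kappa>0$.
\end{enumerate}
In particular, $\alpha_\star\le\alpha^\star$ when $\rho<1$.
\end{theorem}

\begin{proof}
Both $H$ and its complement are invariant sets, so every invariant measure is a convex combination of $\nu_0$ and an invariant measure on $\R^3\setminus H$. For small $\alpha$ and $\rho<1$, there is no measure of the second kind by Theorem~\ref{theo:behaviour}(1). For large $\alpha$, Theorems~\ref{theo:Lyapunov} and~\ref{theo:behaviour}(2) produce one with the required negative moment, and Theorem~\ref{theo:basic} shows that it is unique and smooth. The invariant measures then form a segment, and the ergodic ones are its two endpoints.
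\end{proof}

\begin{remark}
The proof in \cite{CZH} rests on the large-$\alpha$ asymptotics of the Lyapunov exponent transverse to $H$. These are obtained by cutting the path of $Z$ into excursions and following an angular variable through several regimes. A Lyapunov function is then built from the solution of a hypoelliptic Poisson equation. F\"oldes and Stacy \cite{FS} simplified the passage from a negative exponent to the stability of $H$. More recently, Hairer and Stacy \cite{HS} recovered the transition from a general theorem on slow--fast linear systems, combined with the theory of stochastic persistence and extinction \cite{Benaim,FS}. They use a Wiener chaos expansion and hypercontractivity to show that the solution leaves the stable directions quickly, and then identify the limiting invariant measures of the projective process. Another general approach to transverse exponents is developed in \cite{BBPS}.

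Both \cite{CZH} and \cite{HS} find the sharp constant in the asymptotics of the exponent, and \cite{HS} covers many other models. We recover neither of these additional results. In return, the proof below uses only expectations over the time interval $[0,2]$ to establish instability. Its only ingredient beyond basic stochastic analysis is H\"ormander's theorem.
\end{remark}

\begin{remark}
The idea is the following. Near $H$, the function $u=\e^{(1+\sigma)t/2}X$ solves $\ddot u=qu$ with a Gaussian potential $q$ of size $\alpha$. With probability bounded below, $q$ stays above a multiple of $\alpha$ on $[\frac12,\frac32]$. Then $u$ grows by a factor $\e^{c\sqrt\alpha}$ from time $1$, either forwards or backwards in time. We only have to exclude the second possibility, namely a large decay. For this we add a linear drift to $W$. The derivative of the angle of $(u,\dot u)$ with respect to that drift is the ratio between the past size of $u$ and its present size. After an integration by parts, the expectation of this ratio is controlled by the total rotation, which is at most polynomial in $\alpha$. This bound holds whatever the sign of $q$, so there are no regimes to distinguish.
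\end{remark}

\begin{remark}
The formula for the derivative of the (Pr\"ufer) angle is classical in Sturm--Liouville theory. Integrating it over a random coupling constant is a form of spectral averaging, a standard tool for random Schr\"odinger operators; see \cite{KS,SW,HSS} and the lectures \cite{Damanik}. The contribution of this article is to use it in place of the analysis of the angular motion in \cite{CZH,HS}. The other steps adapt known arguments. The energy function, the passage to polar coordinates and the bracket computation are as in \cite{CZH}. The control argument is an instance of differential flatness \cite{FLMR}. Exponentiating a negative mean increment, as we do in Section~\ref{sec:Lyapunov}, goes back at least to Hajek \cite{Hajek} and is standard in persistence theory \cite{Benaim}.
\end{remark}

Section~\ref{sec:notation} sets up coordinates near $H$. In Section~\ref{sec:control} we show that $\R^3\setminus H$ carries at most one invariant measure. Section~\ref{sec:Lyapunov} reduces the existence of such a measure to one inequality for the linearised system. Section~\ref{sec:behaviour} treats weak noise and proves that inequality for strong noise.

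\section{Notations}\label{sec:notation}

We write $U=(X,Y,Z)$, $F$ for the drift of \eqref{e:Lorenz}, $\CL=F+\frac{\alpha^2}{2}\partial_Z^2$ for its generator, and $P_t$ for its Markov semigroup. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $\sigma,\beta,\rho$ and may change from line to line. The energy
\[
\CE=X^2+Y^2+(Z-\sigma-\rho)^2
\]
satisfies, with $a=\min\{\sigma,1,\beta/2\}$,
\begin{equation}\label{e:energy}
\CL\CE=\alpha^2-2\sigma X^2-2Y^2-2\beta Z(Z-\sigma-\rho)\le\alpha^2+C-2a\CE\;.
\end{equation}
Equation \eqref{e:Lorenz} makes sense with any continuous path $h$ with $h(0)=0$ in place of $W$. Indeed, $\tilde U=(X,Y,Z-\alpha h)$ then solves the ODE $\dot{\tilde U}=F(\tilde U)-\alpha h\,(0,X,\beta)$, along which $\frac{\dd}{\dd t}\CE(\tilde U)\le C(1+\alpha|h|)(1+\CE(\tilde U))$. Solutions are therefore global and depend continuously on $(U_0,h)$, locally uniformly in time. In particular, $P_t$ is Feller. Given $Z$, the pair $(X,Y)$ solves a homogeneous linear ODE, so $H$ and $\R^3\setminus H$ are both invariant.

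Set
\[
b=\frac{1+\sigma}{2}\;,\qquad q=\frac{(1-\sigma)^2}{4}+\sigma(\rho-Z)\;,\qquad (x,y)=\bigl(X,\;\sigma Y+(b-\sigma)X\bigr)\;.
\]
The first two equations of \eqref{e:Lorenz} become $\dot x=y-bx$ and $\dot y=qx-by$. Writing $(x,y)=r(\sin\theta,\cos\theta)$, we obtain $r_t=r_0\e^{\ell_t}$, where
\begin{equation}\label{e:polar}
\dot\theta=\cos^2\theta-q\sin^2\theta\;,\qquad \dot\ell=-b+(1+q)\sin\theta\cos\theta\;,\qquad\ell_0=0\;.
\end{equation}
Note that $r^2$ is comparable to $X^2+Y^2$.

These equations remain meaningful for $r_0=0$. Given $p=(r_0,\theta_0,z)$ in $\CX=[0,\infty)\times S^1\times\R$, we first solve \eqref{e:Lorenz} from the corresponding point of $\R^3$, and then solve \eqref{e:polar} with the resulting $Z$. For each realisation of $W$, the processes $U,\theta,\ell$ depend continuously on $p$. We write $\E_p$ for the corresponding expectation and view $\CE$ also as a function on $\CX$. When $r_0=0$, the process $\ell$ is the logarithmic growth of the system linearised around $H$.

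\section{Hypoellipticity and control}\label{sec:control}

Throughout this section $\alpha>0$. We prove the following.

\begin{theorem}\label{theo:basic}
There is at most one invariant measure on $\R^3\setminus H$. If it exists, it has a smooth density there.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:smooth} and~\ref{prop:control} below, any such measure has a smooth density which is positive on a dense open set. Two of them can therefore never be mutually singular. Suppose that $\nu_1\ne\nu_2$ are two such measures. We have $(\nu_1\wedge\nu_2)P_t\le\nu_1\wedge\nu_2$, and equality holds because both sides have the same mass. After normalisation, the positive and negative parts of $\nu_1-\nu_2$ are then mutually singular invariant measures on $\R^3\setminus H$, which is a contradiction.
\end{proof}

We use H\"ormander's theorem \cite[Thm~1.1]{Hormander} in its original form. If smooth vector fields $A_0,A_1$ and their iterated brackets span the tangent space at every point of an open set, and $f$ is a smooth function, then every distribution annihilated by $A_1^2+A_0+f$ on that set is smooth.

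\begin{proposition}\label{prop:smooth}
Every invariant measure $\nu$ has a smooth density on $\R^3\setminus H$.
\end{proposition}

\begin{proof}
By It\^o's formula, $\nu$ is annihilated by $\CL^*=\frac{\alpha^2}{2}\partial_Z^2-F-\operatorname{div}F$. The Lie algebra generated by $\partial_Z$ and $F$ contains $X\partial_Y=-[\partial_Z,F]-\beta\partial_Z$, and hence also
\[
K=[X\partial_Y,F]=\sigma X\partial_X-\bigl(X+\sigma(Y-X)\bigr)\partial_Y+X^2\partial_Z\;.
\]
Where $X\neq0$, the fields $\partial_Z,X\partial_Y,K$ span $\R^3$. Where $X=0$ and $Y\ne0$, the fields $\partial_Z,K,F$ do.
\end{proof}

\begin{proposition}\label{prop:control}
Every invariant measure $\nu$ with $\nu(H)=0$ has support $\R^3$.
\end{proposition}

\begin{proof}
A solution started in the support of $\nu$ stays there, whatever the driving path $h$. This follows from the invariance of $\nu$, the continuity of solutions in $(U_0,h)$, and the fact that Wiener measure has full support.

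Any smooth function $X$ on $[0,1]$ without zeros is the first component of a solution, obtained by setting
\[
Y=X+\frac{\dot X}{\sigma}\;,\qquad Z=\rho-\frac{\dot Y+Y}{X}\;,\qquad h(t)=\frac1\alpha\int_0^t(\dot Z+\beta Z-XY)\,\dd s\;.
\]
The map $(X,\dot X,\ddot X)\mapsto(X,Y,Z)$ defined by these formulae is a bijection of each of the half-spaces $\{\pm X>0\}$. Prescribing $(X,\dot X,\ddot X)$ at times $0$ and $1$, we can thus join any two points of the same half-space by a solution.

Since $\nu$ has a density, its support meets one of the two half-spaces and so contains its closure. In particular it contains both points $(0,\pm1,0)$. At these points $\dot X=\pm\sigma$, so the support meets both half-spaces and is all of $\R^3$.
\end{proof}

\section{Construction of a Lyapunov function}\label{sec:Lyapunov}

In this section $\alpha,\eps>0$ are fixed, and constants may depend on them. Consider
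\begin{equation}\label{e:Delta}
\Delta=\eps\bigl(\CE(U_2)-\CE(U_0)\bigr)-\ell_2\;.
\end{equation}
Away from $H$, this is the increment of $\eps\CE-\log r$ between times $0$ and $2$. It suffices to know that its mean is negative for the linearised system.

\begin{theorem}\label{theo:Lyapunov}
Assume that
\begin{equation}\label{e:criterion}
\E_p\Delta<0\qquad\text{for every }p\in\CX\text{ with }r_0=0\;.
\end{equation}
Then there is an invariant measure $\nu_\star$ on $\R^3\setminus H$ with $\int r^{-\kappa}\,\dd\nu_\star<\infty$ for some $\kappa>0$.
\end{theorem}

The Lyapunov function will be $V=r^{-\kappa}\e^{\kappa\eps\CE}$ with $\kappa$ small. We first record an exponential moment bound.

\begin{lemma}\label{lem:exp}
Let $S_t=\eps_t\CE(U_t)-\ell_t$ with $\eps_t=\eps\e^{a(t-2)}$, and let $\kappa_0=a/(4\alpha^2\eps)$. Then $\E_p\e^{\kappa(S_t-S_0)}\le C$, uniformly over $p\in\CX$, $t\in[0,2]$ and $\kappa\in(0,\kappa_0]$.
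\end{lemma}

\begin{proof}
By \eqref{e:energy} and \eqref{e:polar}, the drift of $S$ is at most $C(1+\sqrt\CE)-a\eps_t\CE$. Its quadratic variation grows at rate at most $4\alpha^2\eps\,\eps_t\CE$. The drift of $\e^{\kappa S}$ is therefore at most
\[
\kappa\e^{\kappa S}\Bigl(C(1+\sqrt\CE)-\frac a2\,\eps_t\CE\Bigr)\le C\e^{\kappa S}\;.
\]
Hence $\e^{\kappa S_t-Ct}$ is a positive local supermartingale on $[0,2]$, and so a supermartingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Lyapunov}]
Set $m_\kappa(p)=\E_p\e^{\kappa\Delta}$, so that $P_2V=m_\kappa V$ on $\R^3\setminus H$. Since $\Delta=S_2-S_0-\eps(1-\e^{-2a})\CE(U_0)$, Lemma~\ref{lem:exp} gives $m_{\kappa_0}\le C\e^{-c\CE}$. Fix $L$ such that $m_{\kappa_0}\le\frac12$ on $\{\CE\ge L\}$. By Jensen's inequality,
\begin{equation}\label{e:monotone}
m_{\kappa'}\le m_\kappa^{\kappa'/\kappa}\qquad\text{for }0<\kappa'\le\kappa\le\kappa_0\;.
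\end{equation}

For $\kappa<\kappa_0$, the variables $\e^{\kappa\Delta}$ are uniformly integrable as $p$ varies, so $m_\kappa$ is continuous on $\CX$. The sets $\{m_\kappa<1\}$ are thus open, and by \eqref{e:monotone} they increase as $\kappa$ decreases. They cover $\{r=0\}$ by \eqref{e:criterion}, because $(m_\kappa(p)-1)/\kappa\downarrow\E_p\Delta$ as $\kappa\downarrow0$ by monotone convergence. One of them therefore contains the compact set $\{r=0,\ \CE\le L\}$, and hence also the compact set $\{r\le\delta,\ \CE\le L\}$ for some $\delta>0$. We fix this value of $\kappa$.

Using \eqref{e:monotone} on $\{\CE\ge L\}$, we find $\vartheta<1$ such that $m_\kappa\le\vartheta$ outside $\{r>\delta,\ \CE<L\}$. On that set both $V$ and $m_\kappa$ are bounded, so
\[
P_2V\le\vartheta V+C\qquad\text{on }\R^3\setminus H\;.
\]
It follows that $\sup_nP_{2n}V$ is finite at every point. The sublevel sets of $V$ are compact in $\R^3\setminus H$, so the Krylov--Bogoliubov argument yields a $P_2$-invariant measure $\mu$ on $\R^3\setminus H$ with $\int V\,\dd\mu<\infty$. The measure $\nu_\star=\frac12\int_0^2\mu P_t\,\dd t$ is then invariant. Finally, for $t\le2$, Lemma~\ref{lem:exp} gives
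\[
\E_pr_t^{-\kappa}\le r_0^{-\kappa}\,\E_p\e^{\kappa S_t}\le Cr_0^{-\kappa}\e^{\kappa S_0}\le CV(U_0)\;,
\]
so that $\int r^{-\kappa}\,\dd\nu_\star\le C\int V\,\dd\mu<\infty$.
\end{proof}

\section{Behaviour near the axis for small and large \texorpdfstring{$\alpha$}{alpha}}\label{sec:behaviour}

From now on, constants do not depend on $\alpha$. It remains to prove the following.

\begin{theorem}\label{theo:behaviour}
\begin{enumerate}
\item If $\rho<1$, there is $\alpha_\star>0$ such that $\R^3\setminus H$ carries no invariant measure for $0\le\alpha<\alpha_\star$.
\item For every $\rho\in\R$ and all sufficiently large $\alpha$, condition \eqref{e:criterion} holds with $\eps=\alpha^{-7/4}$.
\end{enumerate}
\end{theorem}

\subsection{Weak noise}

\begin{proof}[Proof of Theorem~\ref{theo:behaviour}(1)]
The positive definite form $R=\frac{2-\rho}{\sigma}X^2+Y^2$ satisfies
\[
\dot R=-2(1-\rho)X^2-2(X-Y)^2-2XYZ\;.
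\]
Since $\rho<1$, the first two terms are negative definite. Using Young's inequality, we find constants $c_0,C_0>0$ such that
\[
\dot R\le(C_0Z^2-2c_0)R\;,\qquad\CL(R+Z^2)\le\alpha^2-2\beta Z^2\;.
\]
For any fixed initial condition, the second bound gives $2\beta\,\E\int_0^TZ^2\,\dd t\le R_0+Z_0^2+\alpha^2T$. The first shows that $R_T\le R_0\e^{-c_0T}$ on the event $\{C_0\int_0^TZ^2\,\dd t\le c_0T\}$. Setting $\alpha_\star^2=2\beta c_0/C_0$, we deduce from Markov's inequality that
\[
\liminf_{T\to\infty}\Prob(R_T\le\delta)\ge1-\alpha^2/\alpha_\star^2\qquad\text{for every }\delta>0\;.
\]
By Fatou's lemma, every invariant measure $\nu$ satisfies $\nu(R\le\delta)\ge1-\alpha^2/\alpha_\star^2$. Letting $\delta\to0$ shows that $\nu(H)>0$ when $\alpha<\alpha_\star$.
\end{proof}

\subsection{Strong noise}

We now take $\alpha\ge\max\{2,|\rho|,1/\sigma\}$ and $p=(0,\theta_0,z)$, and write $\E$ for $\E_p$. Then
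\[
Z_t=z\e^{-\beta t}+\alpha\zeta_t\;,\qquad\zeta_t=\int_0^t\e^{-\beta(t-s)}\,\dd W_s\;.
\]
The main estimate of this article is the following.

\begin{proposition}\label{prop:growth}
For every $M>0$ there is $c_M>0$ such that, for all $\alpha$, $\theta_0$ and $z$ as above,
\[
\E\ell_2\ge c_M\sqrt\alpha\,\one_{|z|\le M\alpha}-C\log(\alpha+|z|)\;.
\]
The constant $C$ does not depend on $M$.
\end{proposition}

Let $u$ solve $\ddot u=qu$ with $(u_0,\dot u_0)=(\sin\theta_0,\cos\theta_0)$, and set
\[
N_t=u_t^2+\dot u_t^2\;,\qquad I_t=\int_0^ts\,u_s^2\,\dd s\;,\qquad Q=1+\sup_{[0,2]}|q|\;,\qquad A=\alpha+|z|\;.
\]
Comparing with \eqref{e:polar}, we see that
\begin{equation}\label{e:N}
(u,\dot u)=\sqrt N(\sin\theta,\cos\theta)\;,\qquad\dot N=2(1+q)\sin\theta\cos\theta\,N\;,\qquad\ell_t=\tfrac12\log N_t-bt\;.
\end{equation}
Here we regard $\theta$ as a continuous real-valued process. We have $\E Q^2\le CA^2$, and for $t\le2$ both $|\theta_t-\theta_0|$ and $|\log N_t|$ are at most $2Q$.

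The first lemma says that the solution is unlikely to be much smaller than it was in the past.

\begin{lemma}\label{lem:average}
For $t\in(0,2]$, one has $\E(I_t/N_t)\le CA$.
\end{lemma}

\begin{proof}
On $[0,2]$, write $W_s=B_s+s\xi$, where $\xi=W_2/2$ has law $\mathcal N(0,\frac12)$ and the Brownian bridge $B$ is independent of $\xi$. We fix $B$ and differentiate with respect to $\xi$. The potential is affine in $\xi$, with $\partial_\xi q_s=-\phi_s$ and
\[
\phi_s=\sigma\alpha\,\frac{1-\e^{-\beta s}}{\beta}\ge cs\;.
\]
By \eqref{e:polar}, the derivative $J=\partial_\xi\theta$ solves
\[
\dot J=-2(1+q)\sin\theta\cos\theta\,J+\phi\sin^2\theta\;,\qquad J_0=0\;.
\]
Together with \eqref{e:N} this gives $\frac{\dd}{\dd t}(NJ)=\phi u^2$, so that
\[
\partial_\xi\theta_t=\frac1{N_t}\int_0^t\phi_su_s^2\,\dd s\ge c\,\frac{I_t}{N_t}\;.
\]
For fixed $B$, the function $\xi\mapsto\theta_t-\theta_0$ is smooth, increasing, and of at most linear growth. We may thus integrate by parts against the density $\pi^{-1/2}\e^{-\xi^2}$ of $\xi$. Averaging over $B$, we obtain
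\[
c\,\E\frac{I_t}{N_t}\le\E\,\partial_\xi\theta_t=\E\bigl(2\xi\,(\theta_t-\theta_0)\bigr)\le4\,\E\bigl(|\xi|Q\bigr)\le CA\;.\qedhere
\]
\end{proof}

The second lemma is deterministic and bounds $I$ from below.

\begin{lemma}\label{lem:ODE}
For $j\in\{0,1\}$, one has $I_{j+1}\ge cQ^{-2}N_j$. If moreover $q\ge k^2$ on $[\frac12,\frac32]$ for some $k\ge1$, then $I_2\ge c\,\e^{k/2}N_1$.
\end{lemma}

\begin{proof}
The functions $f\in C^2([0,1])$ with $|\ddot f|\le|f|$ and $f(0)^2+\dot f(0)^2=1$ are bounded in $C^2$ by Gronwall's lemma. They form a precompact subset of $C^1$ whose closure does not contain $0$, so $\int_0^1sf(s)^2\,\dd s\ge c$ for all of them. Applying this to a multiple of $f(s)=u_{j+\delta s}$ with $\delta=Q^{-1/2}$, we get
\[
I_{j+1}\ge\delta^2\int_0^1s\,u_{j+\delta s}^2\,\dd s\ge c\delta^2(u_j^2+\delta^2\dot u_j^2)\ge cQ^{-2}N_j\;.
\]

For the second claim, let $g(s)=\pm u_{1\pm s}$, with the two signs chosen separately so that $g(0)\ge0$ and $\dot g(0)\ge0$. On $[0,\frac12]$ we have $\ddot g=\tilde qg$ with $\tilde q\ge k^2$. Iterating the identity $g(s)=g(0)+\dot g(0)s+\int_0^s(s-t)\tilde q(t)g(t)\,\dd t$ expresses $g$ as a series whose terms can only decrease when $\tilde q$ is replaced by $k^2$. Hence
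\[
g(s)\ge g(0)\cosh ks+\dot g(0)\frac{\sinh ks}{k}\ge\sqrt{N_1}\,\frac{\sinh ks}{k}\;,
\]
and therefore
\[
I_2\ge\frac12\int_0^{1/2}g(s)^2\,\dd s\ge N_1\,\frac{\sinh k-k}{8k^3}\ge c\,\e^{k/2}N_1\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $G$ be the event that $\zeta\le-M-2$ throughout $[\frac12,\frac32]$. Its probability is positive and depends only on $M$ and $\beta$. If $|z|\le M\alpha$ and $G$ occurs, then $Z\le-2\alpha$ on this interval, so $q\ge\sigma\alpha\ge1$ there. Since $N_0=1$ and $Q\ge1$, Lemma~\ref{lem:ODE} gives
\begin{align*}
\log I_1&\ge-2\log Q-C\;,\\
\log I_2&\ge\log N_1+\tfrac12\sqrt{\sigma\alpha}\,\one_G\one_{|z|\le M\alpha}-2\log Q-C\;.
\end{align*}
All these logarithms are integrable, by the lower bounds just obtained and the bound $|\log N_t|\le2Q$. Jensen's inequality gives $\E\log Q\le C\log A$ and, with Lemma~\ref{lem:average},
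\[
\E\log N_t\ge\E\log I_t-C\log A\;,\qquad t\in\{1,2\}\;.
\]
Taking $t=1$, we find $\E\log N_1\ge-C\log A$. Taking $t=2$, we then find
\[
\E\log N_2\ge\tfrac12\sqrt{\sigma\alpha}\,\Prob(G)\,\one_{|z|\le M\alpha}-C\log A\;.
\]
The claim follows since $\ell_2=\frac12\log N_2-2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:behaviour}(2)]
On $H$ we have $\CE=(Z-\sigma-\rho)^2$, and the formula for $Z_2$ gives
\[
\E\,\CE(U_2)-\CE(U_0)\le C\alpha^2-cz^2\;.
\]
Write $z=\alpha s$ and take $\eps=\alpha^{-7/4}$ in \eqref{e:Delta}. By Proposition~\ref{prop:growth},
\begin{align*}
\E\Delta&\le\alpha^{1/4}(C-cs^2)+C\log\alpha+C\log(1+|s|)-c_M\sqrt\alpha\,\one_{|s|\le M}\\
&\le\alpha^{1/4}(C_1-c_1s^2)-c_M\sqrt\alpha\,\one_{|s|\le M}\;,
\end{align*}
where $c_1,C_1>0$ do not depend on $M$. Choose $M=\sqrt{C_1/c_1}$. The right-hand side is then negative for $|s|>M$. It is also negative for $|s|\le M$ as soon as $\alpha^{1/4}>C_1/c_M$, which proves \eqref{e:criterion}.
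\end{proof}

\end{document}
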